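# Third-harmonic generation in the soliton lattice of a correlated conjugated polymer: the enhancement factor in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract**

The enhancement of off-resonant third-harmonic generation (THG) by doping is calculated analytically for an infinite Su-Schrieffer-Heeger chain with the Ohno interaction. We work in the limit of strong long-range repulsion, where bosonization reduces the problem to a classical functional of the charge phase. The response of this functional is treated rigorously. The THG of the soliton lattice exceeds that of the neutral chain by the factor $R_\infty S$, with a controlled error. Here $S$ is an explicit combination of elliptic integrals, which starts linearly in the soliton concentration and tends to one. The plateau is $R_\infty=36(1+r)^4/(1+2r)$, where $r$ is the ratio of the Mott and Peierls energies. Thus the factor of about $10^2$ found numerically is near the lower end of an unbounded range. We also show that $S$ follows the oscillator strength of the soliton exciton, whose mean energy varies by at most 3.3% with doping.

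PACS numbers: 71.35, 71.45, 42.65

## 1. Introduction

Doping a degenerate conjugated polymer creates a lattice of charged solitons [1,2], and a new exciton appears below that of the neutral chain. Harigaya [3] studied the effect on the off-resonant THG, using the Su-Schrieffer-Heeger (SSH) model with the Ohno interaction. On rings of 80–120 sites, the Hartree-Fock and single-excitation configuration-interaction methods gave an increase by about $10^2$ at 10% doping. He attributed it to the transfer of oscillator strength to the new exciton, whose energy hardly depended on the concentration. He also suggested that the factor might be independent of the Coulomb parameters. Open chains gave a similar factor [4]. As noted in [3], the THG obtained in this way is not size consistent.

Other studies of solitons and doping in this context are also numerical [5,6]. Closed forms are known for the undoped chain without interactions [7,8], and a single-oscillator approximation is known for the undoped interacting chain [9]. We know of no analytical result for a chain that is infinite, interacting and doped.

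This paper gives such a result. We obtain the enhancement as an explicit function of the soliton concentration and the interaction strength, in a limit of the Hamiltonian of [3]. It confirms the proposed mechanism in a quantitative form. It also shows that the enhancement is not universal and can be far larger than $10^2$.

Several ingredients are due to others. These are the phase Hamiltonian [10–12], the nearly classical behaviour of the charge phase under long-range repulsion [13], and the $4/3$ power law for dimerized spins [14,15]. The elliptic soliton lattice [16] and the description of a pinned density wave by one sliding coordinate [17] are also known. Our contribution is the third-order response of a soliton lattice pinned by its own bond pattern.

In §2 we reduce the model and derive a general formula for the THG. The closed form is proved and discussed in §3, and §4 is a summary.

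## 2. Model

We use the Hamiltonian of [3], with each pair of sites counted once:

$$
\begin{aligned}
H={}&-\sum_{i,s}(t-\alpha y_i)(c^\dagger_{i,s}c_{i+1,s}+{\rm h.c.})+\frac{K_{\rm b}}2\sum_i y_i^2\\
&+U\sum_i(\hat n_{i\uparrow}-\tfrac12)(\hat n_{i\downarrow}-\tfrac12)+\sum_{i<j}W(x_i-x_j)(\hat n_i-1)(\hat n_j-1).
\end{aligned}\tag{1}
$$

Here $W(x)=U(1+x^2/\ell^2)^{-1/2}$ is the Ohno potential, $\ell=aV/U$, and $a$ is the lattice constant. The number of solitons per unit length is $n$. As in [3], the bond variables $y_i$ are optimized without the field and are held fixed when the field $F$ is applied. The off-resonant THG $\chi^{(3)}$ is the coefficient of $F^3$ in the polarization.

**Reduction to the charge phase.** We take $V/U\gg1$. The Fourier transform $\hat W(q)$ is close to $2aV\ln(1/q\ell)$ for $q\ell\ll1$, and it decays like $e^{-q\ell}$ for $q\ell\gg1$. Forward scattering is therefore strong, while backward and umklapp scattering are exponentially weak. With $y_i=(-1)^iu(x_i)$, $\hbar=1$ and $v_F=2ta$, bosonization [11,12] gives the Hamiltonian density

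$$
\mathcal H=\pi v_F\Pi^2+\frac\rho2\theta'^2-G\sin^2\theta+\mathcal H_{\rm spin}-\tilde\alpha\,u\sin\theta\cos\phi_s+\frac C2u^2-f\theta .\tag{2}
$$

The excess electron density is $\theta'/\pi$, and $\Pi$ is conjugate to $\theta$. The spin phase $\phi_s$ is a free boson described by $\mathcal H_{\rm spin}$. The constants are

$$
\rho=\frac{v_F}{2\pi}+\frac{\hat W(q)}{\pi^2},\qquad C=\frac{K_{\rm b}}a,\qquad \tilde\alpha\propto\alpha,\qquad f=\frac{eF}\pi .
$$

The umklapp amplitude $G$ is positive to first order in the Ohno potential. We treat $G\ge0$ as a parameter.

Let $d$ be the length over which $\theta$ changes by an amount of order one. Equation (2) simplifies in three ways.

1. The Luttinger parameter $K_c=(v_F/2\pi\rho)^{1/2}$ is small, so $\theta$ is classical at long wavelengths. Its fast fluctuations only renormalize $G$ and $\tilde\alpha$.

2. The stiffness $\rho$ depends only logarithmically on $q$. It may be evaluated at $q\sim1/d$, up to corrections that vanish as $\ln(d/\ell)\to\infty$.

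3. The spins remain fully quantum mechanical. Since $\cos\phi_s$ has scaling dimension $1/2$, their energy density is $-\Gamma|u\sin\theta|^{4/3}$, with $\Gamma\propto\alpha^{4/3}$ [14,15]. This expression can be used locally if the spin correlation length $\xi_s$ is much smaller than $d$.

The static energy density is then

$$
\mathcal E=\Big\langle\frac\rho2\theta'^2-G\sin^2\theta-\Gamma|u\sin\theta|^{4/3}+\frac C2u^2-f\theta\Big\rangle ,\tag{3}
$$

where the brackets denote the spatial average. We define the Peierls energy density $\Lambda=16\Gamma^3/9C^2\propto\alpha^4/K_{\rm b}^2$, so that $\xi_s\sim(v_F/\Lambda)^{1/2}$.

All three conditions hold when $V/U\to\infty$ at fixed $U/t$, with $\alpha$ and $n$ reduced so that $G$, $\Lambda$ and $\rho n^2$ keep fixed ratios. In this limit $K_c\to0$, $\xi_s/d\sim K_c$, and $d/\ell$ is exponentially large.

At distance $x$ from a soliton centre, the solution below has the local spin correlation length $\xi_sd^2/x^2$. The local approximation therefore fails in a core of size $(\xi_sd^2)^{1/3}$. All integrands below are bounded there, so the expected relative error is $(\xi_s/d)^{1/3}$, which vanishes in the limit.

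The passage from (1) to (3) is an asymptotic field-theory derivation, and we do not claim it as a mathematical theorem. The formulas for $\chi^{(3)}$ below are proved for the functional (3).

**The soliton lattice.** At $f=0$, minimization over $u$ gives $|u|=(4\Gamma/3C)^{3/2}\sin^2\theta$. The sign of $u$ follows that of $\sin\theta$, so the bond alternation reverses at each soliton. The remaining functional is

$$
\mathcal E_0=\Big\langle\frac\rho2\theta'^2+\Phi(\theta)\Big\rangle,\qquad \Phi=-G\sin^2\theta-\frac\Lambda3\sin^4\theta .
$$

The neutral chain has $\theta_0=\pi/2$. For $n>0$ let

$$
\theta_0'=p(\theta_0),\qquad p=\sqrt{2(\Phi+\varepsilon)/\rho},\qquad \theta_0(0)=0,\tag{4}
$$

where $\varepsilon$ is fixed by $\theta_0(x+1/n)=\theta_0(x)+\pi$. This is the ground state at the given concentration. Indeed, the integrand of $\mathcal E_0$ equals $\frac\rho2(\theta'-p)^2+\rho p\,\theta'-\varepsilon$, and the average of $p\,\theta'$ is fixed by $n$.

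**The response at fixed bonds.** Write $\sigma=\sin\theta_0$, $\tau=\cos\theta_0$, $h=|\sin\theta|^{4/3}$ and $h_0=|\sigma|^{4/3}$. With $u$ frozen, the potential acting on $\theta$ is

$$
Z=-G\sin^2\theta-\Lambda h_0^2h+\tfrac23\Lambda h_0^3=\Phi(\theta)+\Lambda D,\qquad D=\tfrac13(h-h_0)^2(h+2h_0).\tag{5}
$$

The term $D\ge0$ pins the electrons to the bond pattern. The derivatives $Z_j=\partial_\theta^jZ$ at $\theta=\theta_0$ are

$$
\begin{aligned}
Z_2&=-2G(1-2\sigma^2)+\tfrac49\Lambda(4\sigma^4-\sigma^2),\\
Z_3&=8G\sigma\tau+\tfrac8{27}\Lambda(1+8\sigma^2)\sigma\tau,\\
Z_4&=8G(1-2\sigma^2)-\tfrac8{81}\Lambda(5-10\sigma^2+32\sigma^4).
\end{aligned}\tag{6}
$$

All fractional powers have cancelled. The linearized operator, on functions of period $1/n$, is

$$
L=-\rho\partial_x^2+Z_2=L_0+\tfrac{32}9\Lambda\sigma^2\tau^2,\qquad L_0=-\rho\partial_x^2+\Phi''(\theta_0).
$$

Since $L_0\theta_0'=0$ and $\theta_0'>0$, the operator $L_0$ is nonnegative and its kernel is spanned by $\theta_0'$. Hence $L$ is strictly positive.

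The potential (5) is not smooth, so the expansion in $f$ needs justification. Put $\theta=\theta_0+\varphi$ and $\sin\theta=\sigma(1+z)$, so that $|\sigma z|\le|\varphi|$. The only singular factor in $\partial_\theta Z$ is $\sigma^3(1+z)^{1/3}$. For all real $z$ we have $|(1+z)^{1/3}-1-z/3+z^2/9|\le{\rm const}\,|z|^3$. Therefore

$$
\partial_\theta Z=Z_1+Z_2\varphi+\tfrac12Z_3\varphi^2+O(|\varphi|^3)
$$

uniformly in $x$. The remainder divided by $\varphi^3$ tends to $Z_4/6$ wherever $\sigma\ne0$.

Together with the positivity of $L$, this gives a local minimum with $\max|\varphi|=O(f)$. We iterate its equation $-\rho\theta''+\partial_\theta Z=f$, using dominated convergence at third order. The result is $\varphi=f\varphi_1+f^2\varphi_2+f^3\varphi_3+o(f^3)$, where

$$
L\varphi_1=1,\qquad L\varphi_2=-\tfrac12Z_3\varphi_1^2,\qquad L\varphi_3=-Z_3\varphi_1\varphi_2-\tfrac16Z_4\varphi_1^3 .
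$$

The polarization per unit length is $e\langle\varphi\rangle/\pi$, and $\langle\varphi_2\rangle=0$ by parity. Using $\langle\varphi_3\rangle=\langle\varphi_1L\varphi_3\rangle$, we obtain $\chi^{(3)}=(e/\pi)^4X$ with

$$
X=\tfrac12\big\langle Z_3\varphi_1^2\,L^{-1}(Z_3\varphi_1^2)\big\rangle-\tfrac16\big\langle Z_4\varphi_1^4\big\rangle .\tag{7}
$$

This holds for all $G\ge0$, $\Lambda>0$ and $n$. For the neutral chain $\sigma=1$, and

$$
X_0=\frac{8G+8\Lambda/3}{6(2G+4\Lambda/3)^4}=\frac9{64\Lambda^3}\frac{1+2r}{(1+r)^4},\qquad r=\frac{3G}{2\Lambda}.\tag{8}
$$

The enhancement factor is $R=X/X_0$. On a large ring, the projection of the field multiplies both susceptibilities by $3/8$ and leaves $R$ unchanged.

## 3. Analytical Results and Discussion

Introduce the dimensionless couplings

$$
g=\frac G{\pi^2\rho n^2},\qquad \lambda=\frac\Lambda{\pi^2\rho n^2}.
$$

Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals with parameter $m$, and determine $m\in[0,1)$ from $m\mathbf K^2=\pi^2g/2$. For $G>0$ this reads $n\xi=1/(2\sqrt m\,\mathbf K)$, where $\xi=(\rho/2G)^{1/2}$.

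**Main result.** *As $\lambda\to0$, uniformly for $g$ in any bounded interval,*

$$
\boxed{\,R=R_\infty\,[S(m)+O(\lambda)],\qquad R_\infty=\frac{36(1+r)^4}{1+2r}\,}\tag{9}
$$

*where $S$ is positive and is given by*

$$
\begin{aligned}
S&=\frac{3375\pi^4}{16384}\,\frac{m^6B}{\mathbf K A^4},\\
A&=2(1-m+m^2)\mathbf E-(1-m)(2-m)\mathbf K,\\
B&=(1-m)(4-3m-2m^2)\mathbf K-(1+m)(4-9m+4m^2)\mathbf E .
\end{aligned}\tag{10}
$$

*For every fixed $r\ge0$, the plateau is approached as*

$$
\frac R{R_\infty}=1-\frac{G/2+17\Lambda/216}{\pi^2\rho n^2}+O(n^{-4}).\tag{11}
$$

The condition $\lambda\ll1$ covers two regimes. In a Mott-dominated chain ($r\gg1$), it holds at any fixed value of $n\xi$. For arbitrary $r$, it holds once the solitons overlap.

**Proof of (9) and (10).** We measure length in units of $1/\pi n$ and energy density in units of $\pi^2\rho n^2$. Then $\rho=1$, the period is $\pi$, $\langle\theta_0'\rangle=1$, and $(G,\Lambda)$ become $(g,\lambda)$. The product $\Lambda^3X$ is unchanged. The period in (4) has a nonzero derivative with respect to $\varepsilon$. Hence $\theta_0$ is analytic in $x$, $g$ and $\lambda$ near each point $(g,0)$.

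Replace $D$ by its Taylor polynomial $\tilde D(x,\varphi)$ of degree four in $\varphi$. Its coefficients are polynomials in $\sigma$ and $\tau$. The replacement leaves (6) and (7) unchanged, and it makes the functional analytic on the periodic Sobolev space $H^1$. Write

$$
\theta(x)=\theta_0(x+Y)+\eta(x+Y),\qquad\langle\eta\rangle=0 .
$$

Then $\langle\theta-\theta_0\rangle=Y$ exactly, so the field contributes $-fY$ to the energy.

The functional $\mathcal E_0$ does not depend on $Y$. It has a critical point at $\eta=0$, with Hessian $L_0$. This Hessian is positive definite on functions of zero mean, because its only zero mode has nonzero mean. The implicit function theorem therefore gives a critical $\eta$ that is analytic in $(Y,g,\lambda)$ and vanishes at $\lambda=0$. The reduced energy without the field is

$$
\mathcal U(Y)={\rm const}+\lambda\big\langle\tilde D\big(x,\theta_0(x+Y)-\theta_0(x)\big)\big\rangle+O(\lambda^2).
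$$

The reflection $x\to-x$, $\theta\to-\theta$ shows that $\mathcal U$ is even. Thus

$$
\mathcal U(Y)-\mathcal U(0)=\lambda\big[\tfrac12k_2Y^2-\tfrac1{24}k_4Y^4+O(Y^6)\big],
$$

with $k_2$ and $k_4$ analytic in $(g,\lambda)$. Solving $\mathcal U'(Y)=f$ gives

$$
\langle\varphi_1\rangle=\frac1{\lambda k_2},\qquad \lambda^3X=\frac{k_4}{6k_2^4}.\tag{12}
$$

It remains to evaluate $k_2$ and $k_4$ at $\lambda=0$. Wherever $\sigma\neq0$, the first four $Y$-derivatives of $\tilde D$ at $Y=0$ equal those of

$$
\tfrac13h_0(x+Y)^3-h_0(x)^2h_0(x+Y).
$$

The first term is smooth and periodic, so its derivatives average to zero. Hence $k_2=-\langle h_0^2h_0''\rangle$ and $k_4=\langle h_0^2h_0''''\rangle$. We now use

$$
\begin{aligned}
h_0^2h_0''&=(h_0^2h_0')'-2h_0h_0'^2,\\
h_0^2h_0''''&=\big(h_0^2h_0'''-2h_0h_0'h_0''+\tfrac23h_0'^3\big)'+2h_0h_0''^2 .
\end{aligned}
$$

Both brackets vanish continuously at the zeros of $\sigma$, so there are no boundary terms. This gives

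$$
k_2=\tfrac{32}9\langle\sigma^2\sigma'^2\rangle,\qquad k_4=\tfrac{32}9\big\langle(\sigma\sigma''+\tfrac13\sigma'^2)^2\big\rangle .\tag{13}
$$

Both are strictly positive. In particular, $\lambda^3X$ extends analytically to $\lambda=0$, which yields the uniform error in (9).

At $\lambda=0$, equation (4) gives $\sigma={\rm sn}(\beta x|m)$, with $\beta=2\mathbf K/\pi$ and $m\beta^2=2g$. Let $\nu=1+m$ and $M_j=\langle\sigma^{2j}\rangle$. We have

$$
\sigma'^2=\beta^2(1-\nu\sigma^2+m\sigma^4),\qquad \sigma\sigma''+\tfrac13\sigma'^2=\tfrac13\beta^2(1-4\nu\sigma^2+7m\sigma^4).
$$

The identity $\langle(\sigma^{2j+1}\sigma')'\rangle=0$ gives the recurrence

$$
(2j+3)mM_{j+2}=(2j+2)\nu M_{j+1}-(2j+1)M_j ,
$$

with $M_0=1$ and $M_1=(1-\mathbf E/\mathbf K)/m$. Consequently $k_2=\frac{32}9\beta^2I_2$ and $k_4=\frac{32}9\beta^4I_4$, where

$$
\begin{aligned}
I_2&=M_1-\nu M_2+mM_3=\frac A{15m^2\mathbf K},\\
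I_4&=\tfrac19\big[1-8\nu M_1+(16\nu^2+14m)M_2-56\nu mM_3+49m^2M_4\big]=\frac{4B}{45m^2\mathbf K}.
\end{aligned}
$$

Substitution in (12) gives

$$
\lambda^3X=\frac{81}{16}\,S+O(\lambda),\qquad S=\frac{3I_4}{4096\,\beta^4I_2^4},
$$

and this $S$ is the function (10). Division by (8) proves (9). ∎

**Proof of (11).** We expand (7) directly for small $g$ and $\lambda$ at a fixed ratio. This also checks (10) independently. To first order, $\theta_0=x+a_1\sin2x+a_2\sin4x$, with $a_1=g/4+\lambda/12$ and $a_2=-\lambda/96$. Thus $\langle\cos2\theta_0\rangle=-a_1$ and $\langle\cos4\theta_0\rangle=-2a_2$. Equation (6) reads

$$
\begin{aligned}
Z_2&=\tfrac49\lambda+b_1\cos2\theta_0+b_2\cos4\theta_0,& b_1&=-2g-\tfrac23\lambda,& b_2&=\tfrac29\lambda,\\
Z_3&=e_1\sin2\theta_0+e_2\sin4\theta_0,& e_1&=4g+\tfrac{20}{27}\lambda,& e_2&=-\tfrac8{27}\lambda,\\
Z_4&=-\tfrac{32}{27}\lambda+d_1\cos2\theta_0+d_2\cos4\theta_0,& d_1&=8g+\tfrac{88}{81}\lambda,& d_2&=-\tfrac{32}{81}\lambda .
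\end{aligned}
$$

The linear response is $\varphi_1=\langle\varphi_1\rangle(1-\frac14b_1\cos2x-\frac1{16}b_2\cos4x+\dots)$. Through second order,

$$
\frac1{\langle\varphi_1\rangle}=\langle Z_2\rangle-\frac{b_1^2}8-\frac{b_2^2}{32}=\frac{4\lambda}9\Big(1+\frac\lambda{144}\Big),
$$

$$
\frac{6X}{\langle\varphi_1\rangle^4}=\frac{3e_1^2}8+\frac{3e_2^2}{32}-\langle Z_4\rangle+\frac{d_1b_1}2+\frac{d_2b_2}8=\frac{32\lambda}{27}\Big(1-\frac g2-\frac{11\lambda}{216}\Big).
$$

Hence $\lambda^3X=\frac{81}{16}(1-g/2-17\lambda/216+\dots)$, which is (11). ∎

For comparison, (10) gives $S=1-m/4+O(m^2)$, and $m=2g+O(g^2)$. The two calculations agree.

**Dependence on the concentration.** As $m\to1$, both $A$ and $B$ tend to 2, and

$$
S\simeq\frac{3375\pi^4}{65536}\,n\xi=5.02\,n\xi .
$$

The following values are obtained from tabulated $\mathbf K$ and $\mathbf E$. The quantity $w$ is defined below.

| $m$ | $\to1$ | 0.99 | 0.9 | 0.7 | 0.5 | 0 |
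|---|---|---|---|---|---|---|
| $n\xi$ | $\to0$ | 0.136 | 0.204 | 0.288 | 0.381 | $\infty$ |
| $S$ | $5.02\,n\xi$ | 0.661 | 0.801 | 0.832 | 0.873 | 1 |
| $w$ | $4.93\,n\xi$ | 0.657 | 0.866 | 0.957 | 0.985 | 1 |
| $S/w$ | 1.02 | 1.01 | 0.92 | 0.87 | 0.89 | 1 |

The THG rises steeply up to $n\xi\approx0.2$ and slowly afterwards. The same two stages are described in [3].

**Oscillator strength and exciton energy.** By (2), the phase has inertia $1/2\pi v_F$. The exciton of the neutral chain therefore has the energy $E_0$ given by $E_0^2=2\pi v_F(2G+4\Lambda/3)$.

For small $\lambda$, the low-energy absorption of the doped chain comes from the mode $\theta_0'$, which we identify with the soliton exciton. Its share of the total oscillator strength is

$$
w=\frac{\langle\theta_0'\rangle^2}{\langle\theta_0'^2\rangle}=\frac{\pi^2}{4\mathbf E\mathbf K}.\tag{14}
$$

The ratio $S/w$ is continuous and positive on the closed interval $0\le m\le1$, so it is bounded above and below. At the tabulated points it lies between 0.87 and 1.02. Although $\chi^{(3)}$ involves four dipole matrix elements, it thus follows the first power of the transferred oscillator strength.

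Coupling to singlet spin excitations can broaden the soliton exciton. We therefore define its mean energy $E_s$ by the sum rule $\langle\varphi_1\rangle=2\pi v_Fw/E_s^2$. To leading order in $\lambda$, equation (12) gives

$$
E_s^2=2\pi v_F\,\frac{32\Lambda}9\,\frac J{\mathbf E},\qquad J=\int_0^{\pi/2}\sin^2\psi\cos^2\psi\sqrt{1-m\sin^2\psi}\,d\psi=\frac A{15m^2}.
$$

For all $m$,

$$
\frac18\le\frac J{\mathbf E}\le\frac2{15}.\tag{15}
$$

The upper bound follows from $15J-2\mathbf E=(1-m)[2\mathbf E-(2-m)\mathbf K]/m^2\le0$. For the lower bound, write the square root as $\gamma(\cos2\psi)$, where $\gamma$ is concave. Two integrations by parts give

$$
8J-\mathbf E=-\int_0^{\pi/2}\gamma(\cos2\psi)\cos4\psi\,d\psi=-\frac13\int_0^{\pi/2}\gamma''(\cos2\psi)\sin^42\psi\,d\psi\ge0 .
$$

Hence $E_s$ changes by at most the factor $\sqrt{16/15}=1.033$ over the whole range of concentration. This offers an explanation of the nearly constant optical gap reported in [3].

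**Size of the enhancement.** On the plateau, $\zeta\equiv(E_0/E_s)^2=3(1+r)$. We can then eliminate all model parameters:

$$
R_\infty=\frac{4\zeta^4}{3(2\zeta-3)} .\tag{16}
$$

This function increases from 36 at $r=0$, and it behaves as $\frac23(E_0/E_s)^6\simeq18r^3$ for large $r$. For $E_0/E_s=2$, 3 and 5, it equals 68, 583 and $1.1\times10^4$, respectively.

The transfer of oscillator strength thus fixes the shape of the doping curve, while the ratio of the two exciton energies fixes its height. A pure Peierls chain already gives a factor of several tens, which helps to explain why values near $10^2$ recur. Much larger values arise when the neutral gap is mainly a Mott gap. The reason is that $G$ stiffens the neutral chain but cannot pin the soliton lattice.

The two absorption features in [3] lie at $1.4t$ and $0.7t$. For this ratio, (16) gives 68 with no adjustable parameter, compared with about $10^2$ found there. The comparison is only indicative, because the value $V/U=1/2$ used in [3] is outside our asymptotic regime.

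Two further restrictions apply. First, the error in (9) is not uniform as $n\to0$ at fixed $r$, where the undoped background matters and (7) must be used. Second, the functional (3) requires $\xi_s\ll d$. For finite $K_c$, this limits the results to $n\xi_s\ll1$ and $r\ll K_c^{-2}$.

## 4. Summary

We have calculated the off-resonant THG of an infinite, interacting soliton lattice in the limit of strong long-range repulsion. The enhancement over the neutral chain is given by (9)–(11). Its concentration dependence is an explicit elliptic expression that follows the oscillator strength of the soliton exciton. Its plateau value, $36(1+r)^4/(1+2r)$, is at least 36 and grows as the sixth power of the ratio of the exciton energies. The factor $10^2$ is therefore not a limit. The theory predicts enhancements of $10^3$–$10^4$ for chains whose neutral gap is dominated by correlations.
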